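# From droplet evaporation to cutoff for the Becker–Döring process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mixing time of the Becker–Döring process, in which $n$ particles in a volume $V$ form clusters that grow and shrink one particle at a time. For the classical rates we prove total variation cutoff at every subcritical density, at the critical density, and in the finite-size window above it up to an explicit spinodal point. The mixing time is the time that a single droplet holding all the mass needs to evaporate. In the rest of the window, past the spinodal, mixing takes a stretched exponential time. The proof rests on an entropy dissipation estimate for the cluster counts, which controls the monomer density from every initial state.

**Key words:** Becker–Döring process, Mixing time, Cutoff, Entropy dissipation, Droplet evaporation

## 1 Introduction

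### 1.1 Background and main results

We consider the basic stochastic model of nucleation in a closed container [4, 15]. There are $n$ particles in a volume $V$, and $N_j$ is the number of clusters of size $j$, so that
$$\sum_{j\ge1}jN_j=n .$$
A cluster can absorb or release a monomer (a cluster of size one). For each $j\ge1$ the transitions are
$$
\begin{aligned}
N&\to N-e_1-e_j+e_{j+1}&&\text{at rate } A_j=a_jN_1(N_j-\mathbf 1_{j=1})/V,\\
N&\to N+e_1+e_j-e_{j+1}&&\text{at rate } B_j=b_{j+1}N_{j+1}.
\end{aligned}\tag{1.1}
$$
We take the classical coefficients [14, 21, 22]
$$a_j=j^\gamma,\qquad b_j=a_j\kappa(j),\qquad \kappa(u)=1+qu^{-\mu},\qquad 0\le\gamma<1,\quad 0<\mu<1,\quad q>0 .$$
The saturation density of monomers has been set to $1$ by rescaling volume and time. In three dimensions $\mu=1/3$, with $\gamma=1/3$ for diffusion-limited growth and $\gamma=2/3$ for reaction-limited growth. In two dimensions $\mu=1/2$, and $\gamma$ is $0$ or $1/2$.

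The chain is irreducible and reversible with respect to
$$\pi(N)\propto\prod_j\frac{(VQ_j)^{N_j}}{N_j!},\qquad Q_1=1,\qquad Q_{j+1}=\frac{a_j}{b_{j+1}}Q_j .$$
Let $d(t)$ be the total variation distance to $\pi$ at time $t$, maximized over initial states, and let $t_{\rm mix}(\theta)=\inf\{t:d(t)\le\theta\}$. *Cutoff* means that the first-order asymptotics of $t_{\rm mix}(\theta)$ do not depend on $\theta\in(0,1)$.

A vapour in equilibrium with monomer density $z\le1$ has total density $\rho(z)=\sum_jjQ_jz^j$. The critical density $\rho_s=\rho(1)$ and the slope $\chi=\rho'(1)$ are finite. Let $\zeta$ be the inverse of $\rho$ on $[0,\rho_s]$, continued by $\zeta(r)=1+(r-\rho_s)/\chi$ for $r>\rho_s$.

A droplet of size $u$ leaves the density $(n-u)/V$ to the vapour. It should therefore shrink at speed $u^\gamma\big(\kappa(u)-\zeta((n-u)/V)\big)$. Slightly above $\rho_s$, the sign of this speed is decided by comparing
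$$\Delta_V=\frac{n-\rho_sV}{V^{1/(1+\mu)}}\qquad\text{with}\qquad \Delta_{\rm sp}=\min_{x>0}\big(x+\chi qx^{-\mu}\big)=\Big(1+\frac1\mu\Big)(\mu\chi q)^{1/(1+\mu)} .$$
The scale of $\Delta_V$ is that of the droplet condensation–evaporation transition in a finite volume [2, 5, 6, 20]. We call $\Delta_{\rm sp}$ the *spinodal*: above it, a stable droplet size exists.

Relaxation has been studied mainly for the limiting differential equations. Ball, Carr and Penrose [3] proved convergence to equilibrium, and rates below $\rho_s$ were obtained in [8, 9, 16]. Murray and Pego [19] found cutoff-like behaviour for the linearized equations. For the Markov chain, Hingant and Yvinec [15] proved a law of large numbers on bounded time intervals and identified the limit of $\pi$. These results do not bound $t_{\rm mix}$, which involves clusters of macroscopic size and times that grow with $V$. Mixing times of reversible coagulation–fragmentation chains appear among Aldous's open problems [1], and we know of no earlier estimate for (1.1).

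The closest results are the cutoff theorems of Merle and Salez [18] and of Hermon and Salez [13] for mean-field zero-range processes. There too, mixing is governed by the dissolution of one macroscopic pile. Those processes have monotone rates and no critical density. Here there is a phase transition, and at the critical density the evaporation speed degenerates. Our main result covers both regimes with one formula.

**Theorem 1.** *Let $V\to\infty$, and let $n=n(V)$ satisfy*
$$\liminf n/V>0,\qquad \limsup\Delta_V<\Delta_{\rm sp}. \tag{A}$$
*Then for every $\theta\in(0,1)$,*
$$t_{\rm mix}(\theta)\sim T_V:=\int_0^n\frac{du}{u^\gamma\big(\kappa(u)-\zeta((n-u)/V)\big)} .$$

**Corollary 1.1.** *Fix $\theta\in(0,1)$.*

*(i) If $n/V\to r\in(0,\rho_s)$, then*
$$t_{\rm mix}(\theta)\sim V^{1-\gamma}\int_0^r\frac{dx}{x^\gamma(1-\zeta(r-x))}.$$

*(ii) If $\Delta_V\to\Delta\in(-\infty,\Delta_{\rm sp})$ and $\gamma>0$, then*
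$$t_{\rm mix}(\theta)\sim V^{1-\gamma/(1+\mu)}\int_0^\infty\frac{dx}{x^\gamma\big(qx^{-\mu}+(x-\Delta)/\chi\big)} .$$
*If instead $\gamma=0$, then $t_{\rm mix}(\theta)\sim\frac{\mu\chi}{1+\mu}V\log V$.*

For example, for diffusion-limited growth in three dimensions the mixing time is of order $V^{2/3}$ below $\rho_s$ and of order $V^{3/4}$ at $\rho_s$.

The threshold in (A) cannot be raised. For $\Delta>\Delta_{\rm sp}$, the function
$$f(x)=\frac{q\,x^{1-\mu}}{1-\mu}+\frac{x^2/2-\Delta x}{\chi}$$
has a local maximum $x_1>0$ and a local minimum $x_2>x_1$.

**Theorem 2.** *If $\Delta_V\to\Delta\in(\Delta_{\rm sp},\infty)$, then for every $\theta<1/2$,*
$$\liminf V^{-\frac{1-\mu}{1+\mu}}\log t_{\rm mix}(\theta)\ \ge\ f(x_1)-\max\{0,f(x_2)\}>0 .$$

**Remark.** The equilibrium droplet threshold in the sense of [6] is the value of $\Delta$ at which $f(x_2)=0$. It is strictly larger than $\Delta_{\rm sp}$, so mixing becomes slow before a droplet is favoured in equilibrium.

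### 1.2 Ideas behind the proofs

The main difficulty is that, from an arbitrary initial state, we have no pointwise control of the monomer density $z=N_1/V$. At criticality the evaporation speed depends on $z$ at precision $V^{-\mu/(1+\mu)}$.

We obtain this precision in a time-integrated sense. Section 3 shows that the entropy dissipation $D$ of the small clusters bounds the distance from $z$ to the value dictated by conservation of mass. It then constructs a Lyapunov function $\Phi$ whose decrease controls $D$. Applying the generator to a logarithm of $\Phi$ gives an estimate that sharpens as the large clusters lose mass.

Two devices in that section come from Cao and Jabin's work on money exchange [10]. One is to compute the entropy dissipation directly for the empirical measure of the finite system (their Lemma 3.1). The other is to sum the fluxes against the conserved mass, so as to bound a self-consistent parameter by $\sqrt D$ (their Lemma 2.3).

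In Section 4 we follow each cluster in a coordinate in which it should shrink at unit speed. A maximal inequality then gives a time close to $T_V$ at which no large cluster is left. From there the chain mixes in polylogarithmic time, by a weak Poincaré inequality proved in Section 2. That inequality uses the Bochner method for birth-and-death dynamics [7, 17].

Throughout, $V$ is large, and $c,C$ are positive constants independent of $V$ and of the state. We write $X\preccurlyeq Y$ if $X\le C(\log V)^{C}Y$. A quantity is *negligible* if it is $O(V^{-K})$ for every $K$. "With high probability" means with probability tending to one, uniformly in the initial state unless that state is specified. The generator is $\mathcal L$, and the total jump rate is at most $CV$.

## 2 Estimates at equilibrium

Set
$$\delta_0=V^{-\frac{\mu}{1+\mu}},\qquad u_*=V\delta_0,\qquad \delta=\delta_0+(\rho_s-n/V)_+,\qquad \ell=\big\lceil(\log V)^{2/(1-\mu)}\big\rceil .$$
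Clusters of size greater than $\ell$ are *large*, and $M=\sum_{j>\ell}jN_j$ is their mass.

The function $\sigma(u)=\int_0^u\log\kappa$ is concave, and $\sigma(u)\asymp u^{1-\mu}$ for $u\ge1$. The sequence $Q_j=j^{-\gamma}\prod_{i=2}^j\kappa(i)^{-1}$ is decreasing, and
$$j^{-\gamma}e^{-\sigma(j)}\le Q_j\le Ce^{-\sigma(j)}. \tag{2.1}$$
In particular, $\sum_{j\ge\ell/2}j^2Q_j$ is negligible.

Let $\rho_\ell(z)=\sum_{j\le\ell}jQ_jz^j$. For $0\le u\le n$, define $z_u$ by $\rho_\ell(z_u)=(n-u)/V$. Both theorems assume $cV\le n\le\rho_sV+Cu_*$, and this implies
$$z_0\ge c,\quad z_0\le1+C\delta_0,\quad |1-z_0|\le C\delta,\quad \frac cV\le-\frac{dz_u}{du}\le\frac1V,\quad \Big|z_u-\zeta\Big(\frac{n-u}V\Big)\Big|\le C\delta_0^2 . \tag{2.2}$$
Indeed, $\rho_\ell'\ge1$, both $\rho_\ell'$ and $\rho_\ell''$ are bounded on $[0,1+1/\ell]$, and $\rho_\ell,\rho_\ell'$ differ negligibly from $\rho,\rho'$ on $[0,1]$. Note also that $z_0^j\le2$ for $j\preccurlyeq1$.

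Finally, put
$$m_j=VQ_jz_0^j,\qquad h_j(i)=-\log\frac{e^{-m_j}m_j^i}{i!}\ge0,\qquad H_k=\sum_{j\le k}h_j(N_j).$$
The goal of this section is the following statement.

**Proposition 2.1.** *Assume (A), and let $\lambda=(\log V)^K$ for a fixed $K\ge1$. There is a time $t_1\preccurlyeq1$ such that, uniformly over initial states with $M=0$ and $H_\ell\le\lambda$, the distance to $\pi$ at time $t_1$ tends to zero.*

### 2.1 The evaporation speed

Define
$$g(u)=\kappa(u)-z_u,\qquad \tau(u)=\int_0^u\frac{dx}{x^\gamma g(x)},\qquad T=\tau(n),\qquad G=\delta+\frac MV .$$

**Lemma 2.2.** *Assume (A), and let $\eta=\min\{1-\gamma,1-\mu\}/(1+\mu)$.*

*(a) Uniformly on $(0,n]$, we have $g(u)\asymp u^{-\mu}+u/V+\delta$. Moreover $T\sim T_V$.*

*(b) If $N_j>0$, then $\kappa(j)-z_M\ge g(j)-\ell/V$ and $\kappa(j)-z_M\ge c(j^{-\mu}+G)$.*

*(c) We have $\min\{\delta T,V\delta^2\}\ge cV^\eta$ and $T\le V^2$.*

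**Proof.** Let $\bar g(u)=\kappa(u)-\zeta((n-u)/V)$. Since $\zeta$ is concave with slope in $[1/\chi,1]$,
$$qu^{-\mu}+\frac{u+\rho_sV-n}{\chi V}\le\bar g(u)\le qu^{-\mu}+\frac uV+\Big(\rho_s-\frac nV\Big)_+ .$$
By the definition of $\Delta_{\rm sp}$, we have $u+\chi qVu^{-\mu}\ge\Delta_{\rm sp}u_*$ for all $u$. So (A) gives
$$(n-\rho_sV)_+\le(1-c)(u+\chi qVu^{-\mu}).$$
Together with $u^{-\mu}+u/V\ge\delta_0$, this shows that $\bar g\asymp u^{-\mu}+u/V+\delta$. By (2.2), $g/\bar g\to1$ uniformly, which proves (a).

For (b), write $\kappa(j)-z_M=g(j)+z_j-z_M$. If $M\ge j$, then $z_j-z_M\ge c(M-j)/V$. Otherwise $j\le\ell$, and $z_j-z_M\ge-\ell/V$. Both bounds now follow from (a).

On $[u_*/2,u_*]$ we have $g\le C\delta$, so $\delta T\ge cu_*^{1-\gamma}$. Also $V\delta^2\ge u_*^{1-\mu}$ and $T\le Cn/\delta_0$. This proves (c). ∎

Corollary 1.1 follows from Theorem 1 and these bounds on $\bar g$. For (i), substitute $u=Vx$ and use dominated convergence. For (ii) with $\gamma>0$, do the same with $u=u_*x$. For $\gamma=0$, use $\bar g(u)\sim u/(\chi V)$ in the range $u_*\ll u\ll V$.

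### 2.2 The weight of large clusters

Let $\ell\le k\preccurlyeq1$ and $M_k=\sum_{j>k}jN_j$. Let $P_u$ be the law of independent Poisson variables $N_1,\dots,N_k$ with means $VQ_jz_u^j$. Write
$$S=\sum_{j\le k}jN_j,\qquad I(u)=\int_0^u\log z_x\,dx .$$
Let $\mathcal C_u$ be the set of states with one cluster of size $u$ and all other clusters smaller than $\ell/2$.

**Lemma 2.3.** *Assume $cV\le n\le\rho_sV+Cu_*$, and fix $\alpha\in(0,1)$. There is a number $Z=Z(V,k)$ with the following properties.*

*(a) $\pi(N)=P_0(N)/Z$ when $M_k=0$, and $Z\pi(M_k=0)=P_0(S=n)\ge c/\sqrt V$.*

*(b) $Z\pi(M_k=u)\le2e^{I(u)-(1-\alpha)\sigma(u)}$.*

*(c) If $k=\ell<u\le n/2$, then $Z\pi(\mathcal C_u)\ge V^{-1}e^{I(u)-\sigma(u)}$.*

*If (A) holds, then moreover*
$$Z\le2,\qquad \pi(M_k>0)\le e^{-ck^{1-\mu}},\qquad \pi(z>z_0+1/\ell)\le e^{-cV/\ell^2}. \tag{2.3}$$

**Proof.** Since the mass is fixed, we can write
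$$Z\pi(N)=P_0(N_1,\dots,N_k)\prod_{j>k}\frac{m_j^{N_j}}{N_j!},$$
and this defines $Z$. On $\{S=n-u\}$, up to a negligible relative error,
$$\frac{P_0}{P_u}=\exp\Big((n-u)\log\frac{z_0}{z_u}+V\sum_{j\le\ell}Q_j(z_u^j-z_0^j)\Big).$$
The exponent vanishes at $u=0$, and its derivative in $u$ is $\log(z_u/z_0)$. Hence, when $M_k=u$,
$$Z\pi(N)=(1+o(1))\,e^{I(u)}P_u(N_1,\dots,N_k)\prod_{j>k}\frac{(VQ_j)^{N_j}}{N_j!}. \tag{2.4}$$

For $u\le n/2$ we claim that
$$P_u\big(S=n-u,\ N_j=0\text{ for }j\ge\ell/2\big)\ge c/\sqrt V .$$
The mean of $S$ is $n-u+o(1)$ and its variance is at most $CV$. So with probability at least $1/2$, the counts with $j\ge\ell/2$ vanish and $\sum_{j\ge2}jN_j$ is within $C\sqrt V$ of its mean. Then $N_1$ takes the required value with probability at least $c/\sqrt V$. The claim, (2.1) and (2.4) give (a) and (c).

Since $\sigma$ is subadditive, on $\{M_k=u\}$ we have
$$\prod_{j>k}Q_j^{N_j}\le e^{-(1-\alpha)\sigma(u)}\prod_{j>k}\big(Ce^{-\alpha\sigma(j)}\big)^{N_j}.$$
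Summing (2.4) over the large clusters therefore costs a factor at most $\exp(CV\sum_{j>\ell}e^{-\alpha\sigma(j)})=1+o(1)$. This proves (b). If we add the condition $z>z_0+1/\ell$, the bound gains the factor $P_u(N_1>V(z_0+1/\ell))\le e^{-cV/\ell^2}$, because $z_u\le z_0$.

Under (A), for $x\ge1$ we have $\log\kappa(x)-\log z_x\ge g(x)/\kappa(x)\ge cx^{-\mu}$. For small $\alpha$ this gives
$$I(u)-(1-\alpha)\sigma(u)\le C-cu^{1-\mu}.$$
Summing over $u$ and using (a) yields (2.3). ∎

### 2.3 A weak Poincaré inequality

The Dirichlet form of the chain is
$$\mathcal E(F)=\sum_j\pi\big[B_j\,(F(N+e_1+e_j-e_{j+1})-F(N))^2\big].$$

**Lemma 2.4.** *Assume (A) and $\ell\le k\preccurlyeq1$. For every function $F$,*
$$\operatorname{Var}_\pi F\le Ck^2\mathcal E(F)+e^{-ck^{1-\mu}}\|F\|_\infty^2 .$$

**Proof.** *Step 1: a modified measure.* Let $J=\{y:|y-m_1|\le m_1/k^2\}$. Fix a smooth nondecreasing function $\Theta$ with $|\Theta|\le2$, equal to the identity on $[-1,1]$ and locally constant outside $[-2,2]$. Put
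$$\varphi(y)=\log\big(1+k^{-2}\Theta(k^2(y/m_1-1))\big).$$
Then $\varphi(y)=\log(y/m_1)$ on $J$, and everywhere
$$|\varphi|\le3/k^2,\qquad 0\le\varphi'\le C/V,\qquad |\varphi''|\le Ck^2/V^2.$$

Define $\psi:\mathbb Z\to(0,\infty)$ by $\psi(y-1)/\psi(y)=e^{\varphi(y)}$, normalized to agree on $J$ with the Poisson weights $e^{-h_1}$. It is unimodal, so $\psi\le e^{-cV/k^4}$ outside $J$.

For $\xi=(\xi_2,\dots,\xi_k)\in\mathbb N^{k-1}$, let $y=n-\sum_jj\xi_j$, and let $\nu$ be the probability measure
$$\nu(\xi)\propto\psi(y)\prod_{j=2}^ke^{-h_j(\xi_j)} .$$
When $y\ge0$ we identify $\xi$ with the state $(y,\xi)$. By Lemma 2.3, the normalizing constant of $\nu$ is $(1+o(1))Z$. Thus $\nu/\pi\in[1/2,2]$ on the set $\mathcal S=\{M_k=0,\ N_1\in J\}$, and
$$\pi(\mathcal S^c)+\sum_j\nu[\xi_j;\,y\notin J]\le e^{-ck^{1-\mu}}. \tag{2.5}$$

*Step 2: a spectral gap for $\nu$.* Let $\mathcal G$ generate the birth-and-death process with death rates $\xi_j$ and birth rates
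$$r_j=m_j\exp\Big(\sum_{a=0}^{j-1}\varphi(y-a)\Big)\le2m_j .$$
It is reversible for $\nu$. With $\nabla_jF=F(\cdot+e_j)-F$, its Dirichlet form is $\mathcal D(F)=\sum_j\nu[r_j(\nabla_jF)^2]$. Direct computation gives
$$\nabla_i\mathcal GF=\mathcal G_i\nabla_iF-\nabla_iF+\sum_j(\nabla_ir_j)\nabla_jF .$$
Here $\mathcal G_i$ has birth rates $r_j(\cdot+e_i)$ and death rates $\xi_j$. It is reversible for the measure $r_i\nu$, and hence nonpositive there.

For bounded $F$ all the sums below converge absolutely, and
$$\nu[(\mathcal GF)^2]=-\sum_i\nu[r_i\nabla_iF\,\nabla_i\mathcal GF]\ \ge\ \mathcal D(F)+\sum_{i,j}\nu\big[r_ir_j(1-e^{-t_{ij}})\nabla_iF\nabla_jF\big],$$
where $t_{ij}=\sum_{a=0}^{j-1}(\varphi(y-a)-\varphi(y-i-a))$. By Taylor's formula,
$$1-e^{-t_{ij}}=ij\,\varphi'(y)+O(k^5/V^2).$$
The first term contributes a nonnegative square. Since $\sum_jr_j\le CV$, the Cauchy–Schwarz inequality bounds the contribution of the second by $Ck^5\mathcal D(F)/V$. Thus $\nu[(\mathcal GF)^2]\ge\mathcal D(F)/2$.

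It follows that $\mathcal D(e^{t\mathcal G}F)\le e^{-t}\mathcal D(F)$. Integrating over $t$ gives $\operatorname{Var}_\nu F\le2\mathcal D(F)$.

*Step 3: comparison.* Extend $F$ by zero to $y<0$. By reversibility and (2.5), up to an error $Ce^{-ck^{1-\mu}}\|F\|_\infty^2$,
$$\operatorname{Var}_\pi F\le C\sum_{j=2}^k\pi\big[N_j\,(F(N-e_j+je_1)-F(N))^2;\ \mathcal S\big].$$
Dissolve the cluster one particle at a time, through the states $N^{(i)}=N-e_j+e_i+(j-i)e_1$ for $i=j,\dots,1$. For $N\in\mathcal S$ with $N_j>0$, and $1\le i<j$,
$$\frac{\pi(N)N_j}{\pi(N^{(i+1)})N^{(i+1)}_{i+1}}=\frac{m_j}{m_{i+1}}\prod_{a=1}^{j-i-1}\frac{N_1+a}{m_1}\le C .$$
Since $b_{i+1}\ge1$, we get $\pi(N)N_j\le C\pi(N^{(i+1)})B_i(N^{(i+1)})$. Each path has at most $k$ steps, and each transition is used at most once for each $j$. The Cauchy–Schwarz inequality along the paths finishes the proof. ∎

**Proof of Proposition 2.1.** Let $F_t$ be the density with respect to $\pi$ of the law at time $t$. By Lemma 2.3 with $k=\ell$, the initial state has $\pi$-mass at least $e^{-\lambda}/2$. Hence $\|F_t\|_\infty\le2e^\lambda$ for all $t$.

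Apply Lemma 2.4 with $k=\lceil\lambda^{2/(1-\mu)}\rceil$. It gives
$$\frac d{dt}\operatorname{Var}_\pi F_t=-2\mathcal E(F_t)\le-\frac c{k^2}\big(\operatorname{Var}_\pi F_t-4e^{2\lambda-c\lambda^2}\big).$$
So $\operatorname{Var}_\pi F_{t_1}\to0$ for $t_1=k^2\lambda^2$. ∎

## 3 Quantitative entropy dissipation estimates

We assume (A) throughout this section. Define the dissipation and the error in the monomer density by
$$D=1+\sum_{j<\ell}\big(\sqrt{A_j}-\sqrt{B_j}\big)^2,\qquad R=\frac1\delta\Big(|z-z_M|-\frac G{\log V}\Big)_+ .$$
The main result of the section says that $R$ is small on average.

**Proposition 3.1.** *There is a function $\Phi$ with $H_\ell\le\Phi\preccurlyeq D+M$ such that, uniformly in the initial state and in $\lambda\ge1$,*
$$\mathbb E\int_0^{2T}\frac{D}{\Phi+\lambda}\,dt\preccurlyeq1+\frac T\lambda . \tag{3.1}$$
*Moreover,*
$$\mathbb E\int_0^{2T}R\,dt\preccurlyeq TV^{-\eta}. \tag{3.2}$$

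We will use a second cutoff, $L=\lceil\ell^{9/(1-\gamma)}\rceil\preccurlyeq1$.

### 3.1 The dissipation determines the monomer density

**Lemma 3.2.** *In every state,*
$$|z-z_M|\le C\ell^4\sqrt{D/V}\qquad\text{and}\qquad H_{2L}\preccurlyeq D+M .$$

**Proof.** We have $A_j=a_jzN_j$ for $j\ge2$, and $|\sqrt{A_1}-\sqrt{zN_1}|\le V^{-1/2}$. Since $b_{j+1}\ge1$, for $j<\ell$,
$$\Big|\sqrt{N_{j+1}}-\sqrt{zQ_{j+1}/Q_j}\,\sqrt{N_j}\Big|\le2\sqrt D . \tag{3.3}$$

Suppose first that $z\le1+1/\ell$. Iterating (3.3) from $N_1=Vz$ gives
$$\Big|\sqrt{N_j}-\sqrt{VQ_jz^j}\Big|\le C\ell\sqrt D\qquad(j\le\ell). \tag{3.4}$$
Hence $|N_j-VQ_jz^j|\le C\ell\sqrt{VD}$. Multiply by $j$, sum, and use $\sum_{j\le\ell}jN_j=n-M=V\rho_\ell(z_M)$. We obtain
$$|\rho_\ell(z)-\rho_\ell(z_M)|\le C\ell^3\sqrt{D/V}.$$
The first bound follows because $\rho_\ell'\ge1$.

If $z>1+1/\ell$, the lower bound in (3.3) remains true with $1+1/\ell$ in place of $z$. The same argument gives
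$$\rho_\ell(1+1/\ell)-\rho_\ell(z_M)\le C\ell^3\sqrt{D/V}.$$
The left side is at least $1/(2\ell)$, by (2.2). So $\sqrt{D/V}\ge c\ell^{-4}$, and the first bound holds since $z\le C$.

For the second bound, we claim that
$$(\sqrt{N_j}-\sqrt{m_j})^2\preccurlyeq D+M\qquad(j\le2L).$$
For $j>\ell$ this holds because $N_j\le M$ and $m_j\le1$. If $z>1+1/\ell$, it holds because $V\preccurlyeq D$. In the remaining case it follows from (3.4) and
$$V(z-z_0)^2\le2V(z-z_M)^2+2M^2/V\preccurlyeq D+M .$$

Finally, for $1\le i\le n$ and $j\le 2L$, Stirling's formula gives
$$h_j(i)\le(i-m_j)\log\frac i{m_j}+C\log V\preccurlyeq(\sqrt i-\sqrt{m_j})^2+1,$$
since $|\log(i/m_j)|\preccurlyeq1$. Also $h_j(0)=m_j$. Summing over $j$ completes the proof. ∎

### 3.2 Entropy and mass of large clusters

A sharp cutoff in the entropy would produce a large boundary term, so we average over cutoffs. Put
$$H=\frac1L\sum_{k=L}^{2L-1}H_k,\qquad W=\sum_{j\ge L}a_jN_j(j^{-\mu}+\delta).$$

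**Lemma 3.3.** *In every state, $\mathcal LH\le-D+CL^2+CW$.*

**Proof.** Fix $k\in[L,2L)$, and recall that $h_j(i+1)-h_j(i)=\log((i+1)/m_j)$. We treat three groups of transitions.

*Transitions between sizes $j$ and $j+1$, with $j<k$.* By detailed balance, they contribute to $\mathcal LH_k$ the amount
$$A_j\log\frac{B_j^+}{A_j}+B_j\log\frac{A_j^+}{B_j}.$$
Here $A_j^+$ and $B_j^+$ are the rates of the reverse jumps. They satisfy $0\le A_j^+-A_j\le Ca_j$ and $B_j^+-B_j=b_{j+1}$. Using $\log x\le2(\sqrt x-1)$, the contribution is at most
$$-\Big(\sqrt{A_j}-\sqrt{B_j^+}\Big)^2-\Big(\sqrt{A_j^+}-\sqrt{B_j}\Big)^2+Ca_j\le-\big(\sqrt{A_j}-\sqrt{B_j}\big)^2+Ca_j .$$
The sum over $j<k$ is at most $-D+CL^2$.

*Monomer exchanges of a cluster of size $j>k$.* Put $z'=z+1/V$. Through the term $h_1$, each such cluster contributes $a_j$ times
$$-z\log\frac z{z_0}+\kappa(j)\log\frac{z'}{z_0}\le(\kappa(j)-z')\log\frac{z'}{z_0}+\frac CV .$$
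The product on the right is positive only if $z'$ lies between $z_0$ and $\kappa(j)$. In that case it is at most $C(\kappa(j)-z_0)^2\le C(j^{-\mu}+\delta)$. These terms sum to at most $CW$.

*The boundary.* Since $m_k\le1$, growth from size $k$ contributes at most $a_kN_k\,z\log(z_0/z)\le Ca_kN_k$. Shrinking to size $k$ increases $h_k$ by at most
$$\log(n+1)+\log(1/m_k)\le Ck(k^{-\mu}+\delta),$$
by (2.1) and (2.2). So the boundary contributes at most
$$Ck(k^{-\mu}+\delta)(a_kN_k+a_{k+1}N_{k+1}).$$
The average of this over $k$ is at most $CW$. ∎

We compensate $W$ by the decrease of a smoothed version of $M$. For a small constant $c_0>0$, put
$$\omega_j=(1+c_0L^{-\mu})^{-(L-j)_+},\qquad U=\sum_{j\ge2}N_j\sum_{i=1}^{j-1}\omega_i .$$
The weights $\omega_j$ are negligible for $j\le L/2$. In particular, $0\le U\le M+1$.

**Lemma 3.4.** *If $c_0$ is small enough, then in every state $\mathcal LU\le-cW+CD/\ell+1$.*

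**Proof.** We have
$$\mathcal LU=\omega_1A_1+\sum_{j\ge2}a_jN_j\big(z\omega_j-\kappa(j)\omega_{j-1}\big),$$
and $\omega_1A_1$ is negligible. Also $\omega_{j-1}\ge(1-c_0j^{-\mu})\omega_j$. If $N_j>0$ and $c_0$ is small, Lemma 2.2(b) gives
$$z\omega_j-\kappa(j)\omega_{j-1}\le\omega_j\big(|z-z_M|-c(j^{-\mu}+G)\big)\le\omega_j\Big(C\frac{|z-z_M|^2}G-c(j^{-\mu}+\delta)\Big).$$
The negative terms with $j\ge L$ sum to $-cW$.

For the positive terms, $\sum_ja_j\omega_jN_j\le CL^{\gamma-1}M$ up to a negligible error. Since $M\le VG$, Lemma 3.2 bounds their sum by $C\ell^8L^{\gamma-1}D\le CD/\ell$. ∎

### 3.3 The time-integrated estimate

**Proof of Proposition 3.1.** Let $\Phi=H+C_0U$, with $C_0$ a large constant. Lemmas 3.2–3.4 give
$$H_\ell\le\Phi\preccurlyeq D+M\le CV,\qquad \mathcal L\Phi\le-\tfrac12D+CL^2 .$$
By concavity of the logarithm,
$$\mathcal L\log(\Phi+\lambda)\le\frac{\mathcal L\Phi}{\Phi+\lambda}\le-\frac{D}{2(\Phi+\lambda)}+\frac{CL^2}\lambda .$$
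The oscillation of $\log(\Phi+\lambda)$ is $O(\log V)$, so Dynkin's formula yields (3.1).

Next we claim that
$$\delta R\preccurlyeq\frac D{\Phi+V\delta}.$$
If $D\le VG$, then $\Phi+V\delta\preccurlyeq VG$, while Lemma 3.2 gives
$$\delta R\le\frac{|z-z_M|^2\log V}G\preccurlyeq\frac D{VG}.$$
If $D>VG$, then $\Phi+V\delta\preccurlyeq D$, while $\delta R\le C$. This proves the claim.

Taking $\lambda=V\delta$ in (3.1) and using Lemma 2.2(c), we conclude that
$$\mathbb E\int_0^{2T}R\,dt\preccurlyeq\frac1\delta+\frac T{V\delta^2}\le CTV^{-\eta}. \qquad ∎$$

## 4 Cutoff

We assume (A) until Section 4.4, and we put $\varepsilon=(\log V)^{-1/3}$.

We label each cluster of size at least two when it is created, or at time zero. A cluster of size $u$ then grows at rate $u^\gamma z$ and shrinks at rate $u^\gamma\kappa(u)$. Its label is discarded when it breaks into two monomers.

### 4.1 Following individual clusters

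**Lemma 4.1.** *With high probability, the following holds for every cluster, every integer $y\le n$, and every interval $[s,t]\subset[0,2T]$ such that $s$ is zero or a jump time. If the size $u(\cdot)$ of the cluster stays in $[\ell/2,y]$ during $[s,t]$, then*
$$\Big|\tau(u(t))-\tau(u(s))+\int_s^t\frac{\kappa(u)-z}{g(u)}\,dr\Big|\le\varepsilon\big(t-s+\tau(y)\big). \tag{4.1}$$

**Proof.** By (2.2) and Lemma 2.2(a), $|g'(x)|\le Cg(x)/x$. So $\tau'$ varies by a factor $1+O(1/u)$ within distance one of $u$, and $\tau(u)\ge cu\tau'(u)$. Also $ug(u)\ge c\log^2V$ for $u\ge\ell/2$.

The drift of $\tau(u)$ is therefore
$$-\frac{\kappa(u)-z}{g(u)}+O\Big(\frac1{\log^2V}\Big).$$
Let $\beta=\tau(y)/\log^2V$. The jumps of $\tau(u)$ are at most $C\tau(u)/u\le C\beta$. Its predictable quadratic variation grows at rate at most
$$Cu^\gamma\tau'(u)^2\le\frac{C\tau(u)}{ug(u)}\le C\beta .$$

Fix the cluster, the integer $y$, and the index of the jump at time $s$. Let $\mathcal M$ be the martingale part of $\tau(u)$, started at $s$ and stopped when $u$ leaves $[\ell/2,y]$. For $0<a\le c/\beta$, the processes $\exp(\pm a\mathcal M_r-Ca^2\beta(r-s))$ are supermartingales. Take $a=c\varepsilon/\beta$ with $c$ small. Except with probability $2e^{-c\varepsilon^2\log^2V}$, we obtain
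$$|\mathcal M_r|\le\tfrac12\varepsilon(r-s)+\varepsilon\tau(y)\qquad\text{for all }r\ge s.$$
This probability is negligible. With high probability there are at most $V^4$ jumps and labels up to time $2T$, so a union bound finishes the proof. ∎

By Lemma 2.2 and the definition of $R$, every cluster satisfies
$$\frac{\kappa(u)-z}{g(u)}\ge\frac{\kappa(u)-z_M-G/\log V-\delta R}{g(u)}\ge1-\varepsilon-C_1R \tag{4.2}$$
for some constant $C_1$. Since $g(x)\asymp x^{-\mu}+\delta$ on $(0,\ell]$, we also have
$$\tau(\lceil\ell/2\rceil)\le(1-c)\tau(\ell). \tag{4.3}$$

Call a time $t\in[0,2T]$ *good* if
$$C_1\int_s^tR\,dr\le\varepsilon(t-s)\qquad\text{for all }s\in[0,t],$$
and *bad* otherwise. The Hardy–Littlewood maximal inequality bounds the Lebesgue measure of the bad times by $C\varepsilon^{-1}\int_0^{2T}R\,dr$. By (3.2),
$$\mathbb E\,\mathrm{Leb}\{\text{bad times}\}\preccurlyeq TV^{-\eta}. \tag{4.4}$$

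**Lemma 4.2.** *On the event of Lemma 4.1, suppose that a cluster is large at a good time $t$. Then it has had size at least $\ell/2$ throughout $[0,t]$, and $t<(1+5\varepsilon)T$.*

**Proof.** By (4.1) and (4.2), on every interval $[s,s']$ covered by Lemma 4.1,
$$\tau(u(s'))\le\tau(u(s))-(1-2\varepsilon)(s'-s)+C_1\int_s^{s'}R\,dr+\varepsilon\tau(y). \tag{4.5}$$

Suppose that the first assertion fails. Let $s$ be the last time before $t$ at which the cluster reaches size $\lceil\ell/2\rceil$ from below. Let $y>\ell$ be its maximal size on $[s,t]$, first attained at time $s_1$.

Apply (4.5) on $[s_1,t]$. Since $t$ is good,
$$0\le(1+\varepsilon)\tau(y)-(1-3\varepsilon)(t-s_1),$$
so $t-s_1\le2\tau(y)$. Now apply (4.5) on $[s,s_1]$, and bound the integral by the integral over $[s,t]$. This gives
$$\tau(y)\le\tau(\lceil\ell/2\rceil)+\varepsilon(t-s_1)+\varepsilon\tau(y)\le\tau(\lceil\ell/2\rceil)+3\varepsilon\tau(y),$$
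which contradicts (4.3).

We may therefore apply (4.5) on $[0,t]$ with $y=n$. It gives $(1-3\varepsilon)t\le(1+\varepsilon)T$, which proves the second assertion. ∎

### 4.2 The upper bound

**Proposition 4.3.** *We have $d((1+7\varepsilon)T)\to0$.*

**Proof.** Let $\lambda=(\log V)^K$. In a state with $M=0$ and $\Phi>\lambda$ we have $\Phi\preccurlyeq D$, and hence $1\preccurlyeq D/(\Phi+\lambda)$. By (3.1), the expected time spent in such states before $2T$ is $\preccurlyeq1+T/\lambda$. The implied power of $\log V$ does not depend on $K$, so this expectation is $o(\varepsilon T)$ for a large fixed $K$.

By (4.4), the bad times also have expected measure $o(\varepsilon T)$. By Lemma 4.2, with high probability $M=0$ at every good time in $[(1+5\varepsilon)T,(1+6\varepsilon)T]$. So with high probability this interval contains a time at which $M=0$ and $H_\ell\le\Phi\le\lambda$.

Apply the strong Markov property at the first visit to $\{M=0,\ H_\ell\le\lambda\}$. Proposition 2.1 finishes the proof, since $t_1\le\varepsilon T$. ∎

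### 4.3 The lower bound

**Proposition 4.4.** *For every fixed $a\in(0,1)$, we have $d((1-a)T)\to1$.*

**Proof.** By (2.3), $\pi(M>0)\to0$. It suffices to find an initial law under which, with high probability, a large cluster survives until time $(1-a)T$.

We will start with one distinguished cluster, the droplet, of size $u_0$. Let $M'$ be the mass of the other large clusters. We claim that the initial law can be chosen so that
$$\tau(u_0)\sim T,\qquad \frac1{\delta T}\,\mathrm{Leb}\{t\le2T:M'>0\}\to0\quad\text{in probability}. \tag{4.6}$$

*Case $\delta\ge V^{-\eta/2}$.* Start from a single cluster of size $u_0=n$. By Lemma 4.2, with high probability $M'>0$ only at bad times. So (4.6) follows from (4.4).

*Case $\delta<V^{-\eta/2}$.* Take $u_0=\lfloor V/\ell^3\rfloor$. On $[V\delta,n]$ we have $g(x)\asymp x/V$. Since $x^{-\gamma}$ is nonincreasing,
$$\frac{T-\tau(u_0)}T\le C\,\frac{\int_{u_0}^nx^{-1-\gamma}\,dx}{\int_{V\delta}^nx^{-1-\gamma}\,dx}\le C\,\frac{\log(n/u_0)}{\log(n/(V\delta))}\to0 .$$

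Start from $\pi$ conditioned on $\mathcal C_{u_0}$. By Lemma 2.3, $\pi(\mathcal C_{u_0})\ge e^{-CV/\ell^3}$. The stationary chain visits a set $\mathcal B$ before time $2T$ with probability at most $(1+CVT)\pi(\mathcal B)$. By (2.3), our chain therefore satisfies $z\le z_0+1/\ell$ throughout $[0,2T]$, except with probability at most
$$(1+CVT)\,e^{CV/\ell^3-cV/\ell^2}\to0 .$$

On this event, $\kappa(u)-z\ge g(u)/2$ for all $u\in[\ell/2,\ell+1]$. If another cluster grew from size $\lceil\ell/2\rceil$ to size $\ell+1$, then (4.1) would give
$$\tau(\ell+1)\le\tau(\lceil\ell/2\rceil)+\varepsilon\tau(\ell+1),$$
contradicting (4.3). So with high probability $M'=0$ throughout $[0,2T]$, and (4.6) holds.

*Survival of the droplet.* While the droplet has size $u>\ell$, we have $M=u+M'$. Hence $z_u-z_M\le M'/V$ and $G\le Cg(u)+M'/V$. By the definition of $R$,
$$\frac{\kappa(u)-z}{g(u)}\le1+\varepsilon+CR+\frac C\delta\mathbf 1_{M'>0}.$$
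Suppose that the droplet first reaches size $\ell$ at a time $t\le2T$. Then (4.1), (3.2) and (4.6) give, with high probability,
$$\tau(\ell)\ge\tau(u_0)-(1+2\varepsilon)t-o(T).$$
Since $\tau(\ell)\le C\ell/\delta=o(T)$, we obtain $t\ge(1-o(1))T$. ∎

**Proof of Theorem 1.** Propositions 4.3 and 4.4 show that $t_{\rm mix}(\theta)\sim T$ for every $\theta\in(0,1)$. By Lemma 2.2(a), $T\sim T_V$. ∎

### 4.4 Beyond the spinodal

**Proof of Theorem 2.** We use Lemma 2.3(a)–(c) with $k=\ell$. These parts do not require (A). By (2.2), for fixed $x>0$ and $u=xu_*+O(\ell)$,
$$\sigma(u)-I(u)=u_*^{1-\mu}\big(f(x)+o(1)\big).$$
Since $\alpha$ is arbitrary, we obtain
$$
\begin{aligned}
Z\pi(|M-x_1u_*|\le\ell+1)&\le\exp\big(-u_*^{1-\mu}(f(x_1)+o(1))\big),\\
Z\pi(M\le x_1u_*)&\ge c/\sqrt V,\\
Z\pi(M>x_1u_*)&\ge Z\pi(\mathcal C_{\lfloor x_2u_*\rfloor})\ge\exp\big(-u_*^{1-\mu}(f(x_2)+o(1))\big).
\end{aligned}
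$$

One of the sets $\{M\le x_1u_*\}$ and $\{M>x_1u_*\}$ has $\pi$-mass at most $1/2$. Call it $\mathcal B$, and start from $\pi$ conditioned on $\mathcal B$. A jump changes $M$ by at most $\ell+1$. So the probability of leaving $\mathcal B$ by time $t$ is at most
$$CVt\,\frac{\pi(|M-x_1u_*|\le\ell+1)}{\pi(\mathcal B)}\le t\exp\Big(-u_*^{1-\mu}\big(f(x_1)-\max\{0,f(x_2)\}+o(1)\big)\Big).$$
The distance $d(t)$ is at least $1/2$ minus this quantity, and the theorem follows. ∎

## 5 Conclusion

For the classical Becker–Döring rates, we have proved cutoff with an explicit mixing time at all densities up to the evaporation spinodal, including the critical density. We have also shown that the spinodal is the exact point in the droplet window at which polynomial mixing ends.

We have not treated the point $\Delta=\Delta_{\rm sp}$ or the regime $\Delta_V\to+\infty$, and Theorem 2 is only a lower bound. The width and profile of the cutoff also remain to be found. It would be natural to look for the same transition in spatial models, such as the Kawasaki dynamics of a lattice gas. For the equilibrium background of that problem, see [11, 12].

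## References

[1] D. Aldous, *Open problems*, www.stat.berkeley.edu/~aldous/Research/OP/.

[2] I. Armendáriz, S. Grosskinsky, M. Loulakis, Zero-range condensation at criticality, *Stochastic Process. Appl.* 123 (2013).

[3] J. M. Ball, J. Carr, O. Penrose, The Becker–Döring cluster equations: basic properties and asymptotic behaviour of solutions, *Comm. Math. Phys.* 104 (1986).

[4] R. Becker, W. Döring, Kinetische Behandlung der Keimbildung in übersättigten Dämpfen, *Ann. Phys.* 416 (1935).

[5] K. Binder, M. H. Kalos, "Critical clusters" in a supersaturated vapor: theory and Monte Carlo simulation, *J. Stat. Phys.* 22 (1980).

[6] M. Biskup, L. Chayes, R. Kotecký, On the formation/dissolution of equilibrium droplets, *Europhys. Lett.* 60 (2002).

[7] A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, *J. Funct. Anal.* 232 (2006).

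[8] J. A. Cañizo, A. Einav, B. Lods, Trend to equilibrium for the Becker–Döring equations: an analogue of Cercignani's conjecture, *Anal. PDE* 10 (2017).

[9] J. A. Cañizo, B. Lods, Exponential convergence to equilibrium for subcritical solutions of the Becker–Döring equations, *J. Differential Equations* 255 (2013).

[10] F. Cao, P.-E. Jabin, From interacting agents to Boltzmann–Gibbs distribution of money, arXiv:2208.05629.

[11] M. Biskup, L. Chayes, R. Kotecký, Critical region for droplet formation in the two-dimensional Ising model, *Comm. Math. Phys.* 242 (2003).

[12] R. Dobrushin, R. Kotecký, S. Shlosman, *Wulff Construction: A Global Shape from Local Interaction*, Amer. Math. Soc., 1992.

[13] J. Hermon, J. Salez, Cutoff for the mean-field zero-range process with bounded monotone rates, *Ann. Probab.* 48 (2020).

[14] E. Hingant, R. Yvinec, Deterministic and stochastic Becker–Döring equations: past and recent mathematical developments, arXiv:1609.00697.

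[15] E. Hingant, R. Yvinec, The Becker–Döring process: pathwise convergence and phase transition phenomena, *J. Stat. Phys.* 177 (2019).

[16] P.-E. Jabin, B. Niethammer, On the rate of convergence to equilibrium in the Becker–Döring equations, *J. Differential Equations* 191 (2003).

[17] Yu. Kondratiev, T. Kuna, N. Ohlerich, Spectral gap for Glauber type dynamics for a special class of potentials, *Electron. J. Probab.* 18 (2013).

[18] M. Merle, J. Salez, Cutoff for the mean-field zero-range process, *Ann. Probab.* 47 (2019).

[19] R. Murray, R. Pego, Cutoff estimates for the Becker–Döring equations, arXiv:1609.07965.

[20] T. Neuhaus, J. S. Hager, 2D crystal shapes, droplet condensation and exponential slowing down in simulations of first-order phase transitions, *J. Stat. Phys.* 113 (2003).

[21] B. Niethammer, On the evolution of large clusters in the Becker–Döring model, *J. Nonlinear Sci.* 13 (2003).

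[22] O. Penrose, The Becker–Döring equations at large times and their connection with the LSW theory of coarsening, *J. Stat. Phys.* 89 (1997).
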